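# The Optimal Clustering Exponent for Graphs Excluding a Minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linial, Matoušek, Sheffet and Tardos [*Combin. Probab. Comput.* 2008] proved that $n$-vertex graphs excluding a fixed minor are $k$-colourable with monochromatic components of size $O(n^{2/(k+1)})$, and that size $\Omega(n^{2/(2k-1)})$ can be unavoidable. We close this gap for every $k$. The answer is $\Theta(n^{1/e_k})$, where
$$e_k=\tfrac{2k}{3}+\tfrac29\big(1-(-\tfrac12)^k\big).$$
Thus the exponents for $k=2,3,4,5,\dots$ are $\frac23,\frac49,\frac8{23},\frac{16}{57},\dots$. The lower bound holds for $K_{k+4}$-minor-free graphs. We also prove a strictly smaller exponent for $(h-2)$-colourings of $K_h$-minor-free graphs, and show that it is optimal for $h=5$ and $h=6$.

## 1 Introduction

### 1.1 Clustered Colouring

A *$k$-colouring* of a graph gives each vertex one of $k$ colours, where adjacent vertices may share a colour. The components of the subgraphs induced by the colour classes are the *monochromatic components*. If each of them has at most $m$ vertices, then the colouring has *clustering* $m$.

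Hadwiger conjectured that $h-1$ colours suffice to colour every $K_h$-minor-free graph with clustering $1$. A counterexample was recently announced [15]. However, Dujmović, Esperet, Morin and Wood [2] proved that $h-1$ colours suffice if the clustering may depend on $h$. With fewer colours, the clustering must grow with the number of vertices. This paper is about the rate of that growth.

### 1.2 The Problem of Linial, Matoušek, Sheffet and Tardos

Let $f_{h,k}(n)$ be the least $m$ such that every $n$-vertex $K_h$-minor-free graph has a $k$-colouring with clustering $m$.

Kleinberg, Motwani, Raghavan and Venkatasubramanian [10] constructed planar graphs whose $3$-colourings all have a monochromatic component of size $\Omega(n^{1/3})$. Linial, Matoušek, Sheffet and Tardos [11] took up the general question. They proved that
$$f_{h,k}(n)=O(n^{2/(k+1)})\ \text{ for all } h,\qquad f_{h,k}(n)=\Omega(n^{2/(2k-1)})\ \text{ for } h\ge k+3,\ k\geq 2 .$$
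These bounds agree for $k=2$, and the correct exponent for $k\ge3$ was left open.

Recent work has concentrated on $k=3$. Dujmović, Morin, Norin and Wood [4] proved that planar graphs are $3$-colourable with clustering $O(n^{4/9})$. Dujmović, Houdrouge and Morin [3] treat $3$-colourings of graphs excluding any fixed minor, and we claim no priority for the upper bound when $k=3$.

Our main result solves the problem for every $k$. Define
$$e_0:=0,\qquad e_1:=1,\qquad e_{j+1}:=1+\tfrac12(e_j+e_{j-1}). \tag{1}$$
The solution of this recurrence is the formula in the abstract.

**Theorem 1.** *For all fixed $h,k\ge1$, we have $f_{h,k}(n)=O(n^{1/e_k})$. If $h\ge k+4$, then $f_{h,k}(n)=\Theta(n^{1/e_k})$.*

The exponents compare as follows.

| $k$ | 2 | 3 | 4 | 5 | 6 | $k\to\infty$ |
|---|---|---|---|---|---|---|
| lower bound in [11] | 2/3 | 2/5 | 2/7 | 2/9 | 2/11 | $\sim 1/k$ |
| Theorem 1 | 2/3 | 4/9 | 8/23 | 16/57 | 32/135 | $\sim 3/(2k)$ |
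| upper bound in [11] | 2/3 | 1/2 | 2/5 | 1/3 | 2/7 | $\sim 2/k$ |

We deduce the upper bound from a result that applies to every value of the clustering.

**Theorem 2.** *Fix $h\ge1$ and $k\ge0$. For every $m\ge1$, every $n$-vertex $K_h$-minor-free graph has a set of $O(n\,m^{1-e_{k+1}})$ vertices whose deletion leaves a graph that is $k$-colourable with clustering $m$. For $h\ge k+4$, this bound is optimal up to a constant factor.*

### 1.3 One Colour Below Hadwiger's Bound

Theorem 1 covers $k\le h-4$, and the theorem of [2] covers $k\ge h-1$. Our next result shows that the exponent changes before the clustering becomes bounded. Note that $1+e_{h-3}>e_{h-2}$.

**Theorem 3.** *For every fixed $h\ge5$, we have $f_{h,h-2}(n)=O(n^{1/(1+e_{h-3})})$. This bound is tight for $h\in\{5,6\}$.*

We also show that the lower bound in Theorem 1 holds for $(h,k)=(6,3)$. Together with [2, 11], the resulting bounds
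$$f_{5,3}(n)=\Theta(n^{2/5}),\qquad f_{6,3}(n)=\Theta(n^{4/9}),\qquad f_{6,4}(n)=\Theta(n^{4/13})$$
determine the order of $f_{5,k}$ and $f_{6,k}$ for all $k$. For $h\ge7$, we do not determine the exponent in the two cases $k\in\{h-3,h-2\}$.

### 1.4 Proof Outline

The plan for the upper bounds in Theorems 1 and 2 resembles the proof in [2]. That proof does not produce small monochromatic components in one step. It first makes them skinny, or essentially one-dimensional, by showing that any part that is not skinny contains a small piece that can be set aside at no cost. It then cuts the skinny components with a spare colour.

We carry out two analogous steps at polynomial scale, once for each colour. Take a smallest set $S$ whose deletion leaves components of size at most $m$, and give those components the first colour. We show that $G[S]$ has bounded treewidth after deleting only $O(n/m)$ vertices, since otherwise many small pieces of $S$ could be handed to the first colour. A graph of this kind is much cheaper to cut than an arbitrary graph of the same size.

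Now repeat inside $G[S]$ with the next colour. The size of each separator is controlled by the sizes of the previous two, which gives (1). For planar graphs and three colours, the idea that a well-chosen separator is itself easy to separate is due to [4].

The proof of Theorem 3 follows the methods of [2]. We use a structure theorem in which at most $h-5$ apex vertices reach the surface away from the vortices. We layer the surface starting from the vortices, contract connected subgraphs in deep layers, and work in parts of the resulting minor that have bounded treewidth. The separator obtained consists of $O(n/m)$ vertices together with islands, in the sense of Esperet and Ochem [7], which can be coloured last.

The lower bound mirrors (1). The $j$-th graph is a grid, with copies of the $(j-2)$-th graph attached to each edge and a copy of the $(j-1)$-th graph attached to each vertex. The former make the grid monochromatic, and the latter make each grid vertex expensive. Adding dominant vertices is standard [10, 11]. Forcing a multicoloured clique and attaching many graphs to it is an idea of Norin, Scott, Seymour and Wood [14].

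### 1.5 Notation

Graphs are finite and simple, and $\operatorname{tw}(G)$ is the treewidth of $G$. A set $S\subseteq V(G)$ is an *$m$-separator* if every component of $G-S$ has at most $m$ vertices. Implicit constants never depend on $n$ or $m$.

By (1), the differences $\delta_j:=e_{j+1}-e_j$ satisfy $\delta_0=1$ and $\delta_j=1-\delta_{j-1}/2$. Hence $\frac12\le\delta_j\le1$ for all $j$.

## 2 Lower Bounds

### 2.1 Robust Graphs

Fix an integer $m\ge1$ throughout this section. A *partial colouring* of a graph is a colouring of an induced subgraph, with any number of colours. A clique is *rainbow* if its vertices are all coloured and have distinct colours. A partial colouring is *$j$-tame* if it has clustering $m$ and has no rainbow clique on $j+1$ vertices. In particular, every partial $j$-colouring with clustering $m$ is $j$-tame.

A graph is *$(j,b)$-robust* if each of its $j$-tame partial colourings leaves at least $b$ vertices uncoloured. The disjoint union of $t$ such graphs is $(j,tb)$-robust.

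A graph $R$ with a root $u$ is *$(j,b)$-loaded* if, in every $j$-tame colouring of all of $R$, the monochromatic component of $u$ has more than $b$ vertices.

**Observation 4.** *Let $H$ be a $(j,b)$-robust subgraph of $G$, and let $Q$ be a clique of $G-V(H)$ that is complete to $H$. Consider a $(j+|Q|)$-tame partial colouring of $G$ in which $Q$ is rainbow. Then at least $b$ vertices of $H$ are uncoloured or lie in the monochromatic component of a vertex of $Q$.*

*Proof.* Uncolour each vertex of $H$ whose colour appears on $Q$. Any rainbow clique that remains in $H$ forms a rainbow clique together with $Q$. So the resulting partial colouring of $H$ is $j$-tame, and it leaves at least $b$ vertices uncoloured. ∎

In particular, adding a dominant root to a $(j-1,b)$-robust graph gives a $(j,b)$-loaded graph. The next lemma is the recursive step.

**Lemma 5.** *Let $j\ge2$ and $1\le b\le m$. Let $R$ be $(j,b)$-loaded, let $F$ be $(j-2,3m)$-robust, and let $s:=2\lceil\sqrt{m/b}\,\rceil$. Construct $H$ from the $s\times s$ grid by attaching a copy of $R$ by its root at each grid vertex, and adding a copy of $F$ complete to $\{u,v\}$ for each grid edge $uv$. Then $H$ is $(j,\sqrt{m/b})$-robust.*

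*Proof.* Suppose that a $j$-tame partial colouring of $H$ leaves fewer than $\sqrt{m/b}$ vertices uncoloured.

Suppose the ends of a grid edge $uv$ are both coloured, with distinct colours. By Observation 4, at least $3m$ vertices of the corresponding copy of $F$ are uncoloured, in the component of $u$, or in the component of $v$. There are fewer than $m$ vertices of each kind, which is a contradiction. So adjacent coloured grid vertices have the same colour.

Call a grid vertex *intact* if its copy of $R$ is fully coloured. Fewer than $s/2$ grid vertices are not intact. So more than $s/2$ rows and at least one column consist of intact vertices. Their union is connected, and therefore lies in one monochromatic component. Each intact vertex in this union contributes more than $b$ vertices from its copy of $R$. So the component has more than $s^2b/2\ge2m$ vertices, a contradiction. ∎

Define $b_j:=m^{1-\delta_j}$. Then $b_0=1$ and $b_j=\sqrt{m/b_{j-1}}$.

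**Proposition 6.** *For each $j\ge0$, there is a $(j,b_j)$-robust $K_{j+4}$-minor-free graph $H_j$ with $O(m^{e_j})$ vertices.*

*Proof.* Let $H_0:=K_1$, which is $(0,1)$-robust.

Let $H_1$ be the $s\times s$ grid, where $s:=2\lceil\sqrt m\,\rceil$. In a $1$-tame partial colouring, adjacent coloured vertices have the same colour. If fewer than $\sqrt m$ vertices are uncoloured, then the fully coloured rows and columns form a monochromatic connected subgraph on more than $s^2/2>m$ vertices. So $H_1$ is $(1,\sqrt m)$-robust.

For $j\ge2$, let $R$ be obtained from $H_{j-1}$ by adding a dominant root, and let $F$ consist of $\lceil3m/b_{j-2}\rceil$ disjoint copies of $H_{j-2}$. Lemma 5 with $b=b_{j-1}$ gives a $(j,b_j)$-robust graph $H_j$.

The graph $F$ has $O(m^{\delta_{j-2}+e_{j-2}})=O(m^{e_{j-1}})$ vertices, and the same bound holds for $R$. The grid has $O(m^{\delta_{j-1}})$ vertices and edges. So $H_j$ has $O(m^{e_j})$ vertices.

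Finally, $H_j$ is a clique-sum of a grid, copies of $H_{j-1}$ with one dominant vertex added, and copies of $F$ with two dominant vertices added. Each of these graphs is $K_{j+4}$-minor-free, and hence so is $H_j$. ∎

### 2.2 Excluding $K_5$ or $K_6$

For small $h$, we use a variant of the planar construction in [11].

**Lemma 7.** *There is a planar $(2,\sqrt m)$-loaded graph with $O(m)$ vertices.*

*Proof.* Let $s:=2\lceil\sqrt m\,\rceil$. Take a triangulated $s\times s$ grid and add a root $u$ adjacent to its boundary. This is a plane triangulation $T$. For each boundary vertex $v$, add $s$ new vertices adjacent only to $u$ and $v$. The resulting graph is planar.

Suppose that in some $2$-tame colouring the component of $u$ has at most $\sqrt m$ vertices. Let $U$ be the monochromatic component of $u$ in $T$. Let $D$ be the component of $T-U$ that contains all rows and columns avoiding $U$. Both $D$ and $T-V(D)$ are connected, so the edges between $D$ and $U$ form a cycle in the dual of $T$.

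Two consecutive edges of this cycle lie on a common triangle. Their ends in $D$ do not have the colour of $u$, and the triangle is not rainbow. So these ends are equal, or are adjacent and have the same colour. Thus all vertices of $D$ with a neighbour in $U$ lie in one monochromatic component $K$.

More than $s/2$ rows avoid $U$, and the first vertex $v$ of each such row is in $K$. Each of the $s$ vertices added for $v$ has the colour of $u$ or of $v$. In total, fewer than $\sqrt m$ added vertices have the colour of $u$. So $K$ has more than $s^2/2-\sqrt m\ge m$ vertices, a contradiction. ∎

**Proposition 8.** *For each $(h,k,a)\in\{(5,3,\frac52),(6,3,\frac94),(6,4,\frac{13}4)\}$, some $K_h$-minor-free graph with $O(m^a)$ vertices has no $k$-colouring with clustering $m$.*

*Proof.* Apply Lemma 5 with $j=2$, with $R$ from Lemma 7, and with $F$ the edgeless graph on $3m$ vertices. This gives a planar $(2,m^{1/4})$-robust graph $P_2$ with $O(m^{3/2})$ vertices. In particular, there is no $2$-tame colouring of all of $P_2$.

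Let $P_3$ be obtained from $\lceil m^{3/4}\rceil$ disjoint copies of $P_2$ by adding a dominant root. It is $K_6$-minor-free and has $O(m^{9/4})$ vertices. It is $(3,m)$-loaded, so there is no $3$-tame colouring of all of $P_3$. This proves the second case.

For $k\in\{3,4\}$, take $P_{k-1}$, and for each $k$-clique $Q$ add $km$ new vertices with neighbourhood $Q$. The result is a clique-sum of $K_{k+2}$-minor-free graphs. Since $P_{k-1}$ is $6$-degenerate, it has linearly many cliques, so the number of vertices grows by a factor $O(m)$.

In any $k$-colouring with clustering $m$, some $k$-clique $Q$ of $P_{k-1}$ is rainbow. All $km$ vertices added for $Q$ then lie in the $k$ monochromatic components meeting $Q$, which is impossible. ∎

## 3 Bounded Treewidth Lemmas

This section uses the following three published results.

**Theorem 9** (Demaine and Hajiaghayi [1]). *For every $h$ there exists $c$ such that every $K_h$-minor-free graph with no $r\times r$ grid minor has treewidth at most $cr$.*

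**Theorem 10** (Fomin, Saurabh and Thilikos [8]). *For every $h$ and every connected planar graph $H$ there exists $c$ with the following property. If a $K_h$-minor-free graph has at most $t$ pairwise disjoint subgraphs that each have an $H$ minor, then deleting some set of at most $ct$ vertices makes it $H$-minor-free.*

**Theorem 11** (Flat Wall Theorem [16, 9]). *For every $h$ there exists $a$ such that for every $p$ there exists $p'$ with the following property. For every $p'$-wall in a $K_h$-minor-free graph $G$, there is a set $A$ of at most $a$ vertices and a $p$-subwall that is flat in $G-A$.*

We need just one consequence of flatness. If two branch vertices of a flat wall $W$ are far from each other and from the perimeter, then no path internally disjoint from $W$ joins them. Indeed, such a path would give two disjoint paths linking the opposite corners of $W$ within its compass.

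### 3.1 Breaking Graphs That Almost Have Bounded Treewidth

Vertex weights are always non-negative. The first lemma is folklore.

**Lemma 12.** *Let $G$ be a vertex-weighted graph with total weight $N$, and let $m>0$. Then $G$ has a set of at most $(\operatorname{tw}(G)+1)N/m$ vertices whose deletion leaves components of weight at most $m$.*

*Proof.* Root a tree-decomposition of minimum width. While the remaining vertices have total weight greater than $m$, choose a deepest node such that the remaining vertices in the bags of its subtree have weight greater than $m$. Delete the bag of this node, and set aside the other remaining vertices in the subtree. The components set aside have weight at most $m$, and there are at most $N/m$ rounds. ∎

The charging argument in the next proof is that of Lipton and Tarjan [12].

**Lemma 13.** *Fix $h,w\ge1$. Let $G$ be a $K_h$-minor-free graph, and let $B\subseteq V(G)$ satisfy $\operatorname{tw}(G-B)\le w$. Then for all $d,m\ge1$, the graph $G$ has an $m$-separator of size*
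$$O\Big(\frac{|B|}{d}+\frac{d\,|V(G)|}{m}\Big),$$
*where the implicit constant depends only on $h$ and $w$.*

*Proof.* Let $G'$ be a subgraph of $G$ containing $b\ge1$ vertices of $B$. Suppose that $G'$ has a grid minor of side $(w+1)\lceil\sqrt{b+1}\,\rceil$. Then it has $b+1$ disjoint subgraphs that each have a $(w+1)\times(w+1)$ grid minor. One of them avoids $B$, which contradicts $\operatorname{tw}(G-B)\le w$. So $\operatorname{tw}(G')=O(\sqrt b)$ by Theorem 9.

Start with $G$. While some component contains $b>d^2$ vertices of $B$, use Lemma 12 to delete $O(\sqrt b)$ of its vertices so that each resulting component contains at most $b/2$ vertices of $B$. Charge $O(1/\sqrt b)$ to each of these $b$ vertices.

The successive values of $b$ at which a given vertex is charged at least halve each time, and they all exceed $d^2$. So its total charge is $O(1/d)$, and $O(|B|/d)$ vertices are deleted.

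The remaining graph has treewidth $O(d)$. By Lemma 12, it has an $m$-separator of size $O(d|V(G)|/m)$. ∎

### 3.2 Minimum Separators Almost Have Bounded Treewidth

The following lemma is what allows Lemma 13 to be applied repeatedly.

**Lemma 14.** *For every $h$ there exist $c$ and $w$ with the following property. Let $G$ be an $n$-vertex $K_h$-minor-free graph, let $m\ge1$, and let $S$ be an $m$-separator of $G$ of minimum size. Then there is a set $B\subseteq S$ with $|B|\le cn/m$ and $\operatorname{tw}(G[S]-B)\le w$.*

*Proof.* By a theorem of Mader [13], there is an integer $D\geq1$ such that every $K_h$-minor-free graph $J$ has at most $D|V(J)|$ edges. Let $a$ be given by Theorem 11, and let $q:=2a+2D$.

*Claim.* There exists $r=r(h)$ such that for every subgraph $G'$ of $G$ with an $r\times r$ grid minor, there exist:

- a set $A\subseteq V(G)$ with $|A|\le a$,
- a connected subgraph $F$ of $G'$, and
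- $q$ vertices of $G'$ that each have a neighbour in $F$, and that lie in distinct components of $G-A-V(F)$.

To prove the claim, choose $r$ so large that $G'$ contains a wall to which Theorem 11 applies in $G$. We obtain a set $A$ and a wall $W\subseteq G'$ that is flat in $G-A$ and is as large as we wish in terms of $q$. Choose $q$ branch vertices of $W$ that are far from each other and from the perimeter. Delete them from $W$ to obtain $F$. Then $F$ is connected, and each chosen vertex has a neighbour in $F$. By flatness, no path in $G-A-V(F)$ joins two chosen vertices. This proves the claim.

Let $G_1,\dots,G_t$ be a largest collection of pairwise disjoint subgraphs of $G[S]$ that each have an $r\times r$ grid minor. By Theorems 9 and 10, it suffices to show that $t\le n/m$.

Apply the claim to each $G_i$. This gives a set $A_i$, a subgraph $F_i$, and $q$ vertices, which we call the *candidates* of $G_i$. Let
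$$A^*:=\bigcup_iA_i,\qquad G^*:=G-A^*-\bigcup_iV(F_i).$$
Call a component of $G^*$ *large* if it has more than $m$ vertices, and *small* otherwise. There are at most $n/m$ large components.

There are $qt$ candidates. They all belong to $S$, none lies in any $F_i$, and at most $at$ lie in $A^*$. Contract each $F_i$ and each large component to a single vertex. A candidate of $G_i$ in a large component $K$ gives an edge between $F_i$ and $K$. Distinct candidates give distinct edges, since no two candidates of the same $G_i$ share a component. These edges lie in a $K_h$-minor-free graph on at most $t+n/m$ vertices. So at most $D(t+n/m)$ candidates lie in large components.

Let $S'$ be obtained from $S\cup A^*$ by removing all vertices of small components. Each component of $G-S'$ is either a small component of $G^*$, or a connected subgraph of a large component that avoids $S$. Hence $S'$ is an $m$-separator. Moreover,
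$$|S'|\le|S|+at-\big(qt-at-D(t+n/m)\big)=|S|-D(t-n/m).$$
Since $|S'|\ge|S|$, we have $t\le n/m$. ∎

## 4 Structure of $K_h$-Minor-Free Graphs

This section is needed only for Theorem 3. We find a separator consisting of a small set $X$ and a set $Y$ whose vertices have few neighbours in $X$. The size of $Y$ is unrestricted.

### 4.1 Graphs on Surfaces

**Lemma 15.** *Fix $g\ge0$. Let $\Gamma$ be a connected graph of Euler genus at most $g$, with vertex weights of total $N$. Let $z\in V(\Gamma)$, let $R\subseteq V(\Gamma)$, and let $m>0$. Then there are disjoint sets $X,Y\subseteq V(\Gamma)$, with $R\subseteq X$ and $|X|=O(N/m+|R|)$, such that:*

*(a) every component of $\Gamma[Y]$ and of $\Gamma-X-Y$ has weight at most $m$;*

*(b) every vertex of $Y$ has at most one neighbour in $X$;*

*(c) every vertex of $Y$ is at distance at least $3$ from $z$.*

*Proof.* If $N\le m$, then take $X:=R$ and $Y:=\varnothing$. Now assume that $N>m$.

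Let $L_i$ be the set of vertices at distance $i$ from $z$, and define $L_{\le i}$ and $L_{\ge i}$ as the corresponding unions of layers. For $j\geq 0$, a *$j$-lobe* is a component of $\Gamma[L_{\ge5j}]$. The lobes form a tree with root $\Gamma$, in which the parent of a $j$-lobe is the $(j-1)$-lobe containing it.

A lobe is *heavy* if its weight exceeds $m$, and *light* otherwise. A lobe is *low* if its parent is light and its grandparent is heavy. The low lobes are pairwise disjoint.

**Step 1: Contracting.** Let $\Gamma'$ be obtained from $\Gamma$ by contracting each low lobe to a vertex of the same weight. Place a contracted $j$-lobe in layer $5j$. This gives the layering of $\Gamma'$ by distance from $z$.

For $j\ge1$, let the *window* $W_j$ be the subgraph of $\Gamma'$ induced by layers $5j-8,\dots,5j+5$, where layers with negative index are empty. Contracting all earlier layers shows that $W_j$ is a subgraph of a graph with Euler genus at most $g$ and radius at most $14$. Such graphs have bounded treewidth [6].

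Each vertex lies in at most three windows. So Lemma 12 gives a set $X'\subseteq V(\Gamma')$ of size $O(N/m)$ such that, for every $j$, each component of $W_j-X'$ has weight at most $m$.

Let $X_0$ consist of $R$ and the uncontracted vertices in $X'$. *Mark* each heavy lobe, and each low lobe whose contracted vertex is in $X'$.

**Step 2: Enclosing the marked lobes.** For $j\ge1$, let
$$X^j:=X_0\cap(L_{5j-3}\cup L_{5j-2}\cup L_{5j-1}).$$
Choose an inclusion-minimal set $Y^j\subseteq L_{5j-2}\setminus X_0$ such that $X^j\cup Y^j$ separates $L_{\le5j-4}$ from all marked $j$-lobes. Let $Y_0:=\bigcup_jY^j$.

Since $L_{\le5j-4}$ induces a connected subgraph, it lies in one component of $\Gamma-X^j-Y^j$. Call this the *upper region*. Call a component containing a marked $j$-lobe a *lower region*. By minimality, each $y\in Y^j$ has a neighbour in the upper region and a neighbour in a lower region.

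This lower region avoids $L_{\le5j-4}$. So it lies, together with $y$, in the parent $Z$ of a marked $j$-lobe. Either $Z$ or the parent of $Z$ is heavy, and $y$ lies in no child of $Z$. Therefore $y$ lies in no low lobe. It follows that each component of $\Gamma[Y_0]$ is a connected subgraph of some $W_j-X'$, and so has weight at most $m$.

Now let $K$ be a component of $\Gamma-X_0-Y_0$. If $K$ meets a marked low $j$-lobe, then $K$ avoids $L_{\le5j-4}$. So $K$ lies in the parent of that lobe, which is light.

Otherwise, the image of $K$ in $\Gamma'$ avoids $X'$. Let $j\ge1$ be least such that $K$ meets $L_{\le5j-4}$. Then $K\subseteq \Gamma[L_{\ge5j-8}]$, and $K$ meets no heavy $j$-lobe. So every $(j+1)$-lobe that $K$ meets has a light parent, and is therefore contained in a low lobe. Hence the image of $K$ is a connected subgraph of $W_j-X'$. In both cases, $K$ has weight at most $m$.

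**Step 3: Closing up.** Start with $(X,Y):=(X_0,Y_0)$. While some vertex of $Y$ has at least two neighbours in $X$, move it from $Y$ to $X$. When this process stops, (a), (b) and (c) hold. It remains to count the moved vertices.

Fix a $(j-1)$-lobe $Z$. Let $t_Z$ be the number of moved vertices of $Y^j$ in $Z$, let $x_Z:=|X^j\cap V(Z)|$, and let $q_Z$ be the number of marked children of $Z$. Each of these $t_Z$ vertices has two neighbours that are in $X^j\cap V(Z)$ or are earlier moved vertices of $Y^j$ in $Z$. In particular, $t_Z=0$ if $x_Z=0$.

Suppose that $x_Z\ge1$. Contract the upper region, and contract each of the at most $q_Z$ lower regions in $Z$. Together with the $t_Z+x_Z$ vertices above, the contracted vertices span a minor of $\Gamma$ with at least $4t_Z$ edges. By Euler's formula,
$$4t_Z\le3(t_Z+x_Z+q_Z+1+g).$$
So in all cases,
$$t_Z\le3(g+3)x_Z+3\max\{q_Z-1,0\}.$$

We have $\sum_Zx_Z\le|X_0|$. The heavy lobes form a subtree whose leaves are pairwise disjoint, so it has at most $N/m$ leaves. At most $|X'|$ other lobes are marked. Therefore $\sum_Z\max\{q_Z-1,0\}\le N/m+|X'|$, and $|X|=O(N/m+|R|)$. ∎

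### 4.2 The Graph Minor Structure Theorem

In a tree-decomposition $(B_x:x\in V(T))$ of $G$, the *adhesion sets* are the sets $B_x\cap B_y$ with $xy\in E(T)$. The *torso* at $x$ is obtained from $G[B_x]$ by turning each adhesion set at $x$ into a clique.

Let $G_0$ be a graph embedded in a surface. Take a closed disc that meets $G_0$ only in vertices $v_1,\dots,v_p$, which appear in this order on its boundary. A *vortex* on this disc is a graph that meets $G_0$ in exactly these *boundary vertices*, together with a path-decomposition $(C_1,\dots,C_p)$ in which $v_i\in C_i$ for each $i$. Its *width* is the width of this path-decomposition.

The following is the case of $K_h$ in a theorem of Dvořák and Thomas [5, Theorem 12]; see also [2].

**Theorem 16.** *For every $h\ge5$ there exists $\ell$ such that every $K_h$-minor-free graph has a tree-decomposition in which each torso $J$ has sets $A\subseteq\hat A\subseteq V(J)$ with the following properties:*

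- *$|A|\le h-5$ and $|\hat A|\le\ell$;*
- *$J-\hat A$ is the union of a graph $G_0$ embedded in a surface of Euler genus at most $\ell$, and at most $\ell$ pairwise disjoint vortices of width at most $\ell$ on pairwise disjoint discs;*
- *each neighbour of a vertex of $\hat A\setminus A$ lies in $\hat A$ or in a vortex.*

Cliques in such torsos have bounded size, and hence so do the adhesion sets.

**Lemma 17.** *Fix $h\ge5$. For every $m\ge1$, the vertex set of every $n$-vertex $K_h$-minor-free graph $G$ can be partitioned into sets $X,Y,Z$ such that:*

- *$|X|=O(n/m)$;*
- *every component of $G[Y]$ and of $G[Z]$ has at most $m$ vertices;*
- *every vertex of $Y$ has at most $h-4$ neighbours in $X$.*

*Proof.* We may assume that $n>m$. Let $(B_x:x\in V(T))$ be given by Theorem 16, and root $T$. Assign each vertex of $G$ to the highest node whose bag contains it. By Lemma 12, there is a set $U$ of $O(n/m)$ nodes, including the root, such that at most $m$ vertices are assigned to each component of $T-U$.

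**Isolating the nodes of $U$.** For $x\in U$, call a component of $T-x$ *pendant* if it avoids $U$. Let $V_x$ be the union of $B_x$ and the bags of the pendant components. Each pendant component contributes at most $m$ vertices to $V_x\setminus B_x$.

Let $R_x$ consist of the set $\hat A$ of the torso at $x$, together with the adhesion sets between $x$ and the non-pendant components of $T-x$. The number of non-pendant components is the degree of $x$ in the smallest subtree of $T$ containing $U$. Summed over $x\in U$, these degrees total at most $2|U|$. So $\sum_{x\in U}|R_x|=O(n/m)$.

A vertex of $V_x\setminus R_x$ occurs only in $B_x$ and in bags of pendant components of $T-x$. So it belongs to no other set $V_{x'}$ with $x'\in U$, and all its neighbours lie in $V_x$.

We will put every $R_x$ into $X$, and put all remaining vertices outside the sets $V_x$ into $Z$. A component induced by these latter vertices is assigned to a single component of $T-U$, so it has at most $m$ vertices. We may therefore treat each $V_x$ separately.

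**Treating one torso.** Fix $x\in U$, and let $J$, $A$ and $G_0$ refer to the torso at $x$. Give the vertices of $R_x$ weight $0$. Give each other vertex $v\in B_x$ weight $1$, plus the number of vertices of $V_x\setminus B_x$ in pendant components whose adhesion set with $x$ contains $v$. The total weight is $O(|V_x\setminus R_x|)$.

Construct a connected graph $\Gamma$ from $G_0$ as follows. For each vortex, add the path $v_1\cdots v_p$ through its boundary vertices. Add a new vertex $z$ adjacent to all boundary vertices, and to one vertex in each remaining component. Then $\Gamma$ has Euler genus at most $3\ell$.

For $v\in V(G_0)$, let $\pi(v):=v$. For any other vortex vertex $v$, let $\pi(v)$ be a boundary vertex $v_i$ with $v\in C_i$. Transfer the weights to $\Gamma$ along $\pi$.

Apply Lemma 15 to $\Gamma$ with $R:=R_x\cap V(G_0)$, obtaining sets $X_x$ and $Y_x$. Partition $V_x$ as follows:

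- put into $X$ the sets $R_x$ and $X_x\setminus\{z\}$, and the vortex bag $C_i$ of each boundary vertex $v_i\in X_x$;
- put $Y_x$ into $Y$;
- put the rest of $V_x$ into $Z$.

By (c), $Y_x$ avoids the vortices, so this is a partition. Summing over $x\in U$ gives $|X|=O(n/m)$.

**The set $Y$.** Let $y\in Y_x$. By (c), neither $y$ nor any neighbour of $y$ in $G_0$ lies in a vortex. So each neighbour of $y$ in $X$ belongs to $A$, or belongs to $X_x$ and is adjacent to $y$ in $G_0$. By (b), there are at most $(h-5)+1$ such neighbours. Also, $G[Y_x]\subseteq\Gamma[Y_x]$, and each vertex of $Y_x$ has weight at least $1$. So each component of $G[Y_x]$ has at most $m$ vertices.

**The set $Z$.** Let $K$ be a component of $G[Z\cap V_x]$. If $K$ avoids $B_x$, then it comes from one pendant component and has at most $m$ vertices. Otherwise, $K':=V(K)\cap B_x$ induces a connected subgraph of $J$, and $|V(K)|$ is at most the weight of $K'$.

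For each vortex vertex $v\in K'$, the boundary vertices $v_i$ with $v\in C_i$ form a path in $\Gamma-X_x-Y_x$ that contains $\pi(v)$. If two vertices are adjacent in a vortex, then their paths intersect. Hence $\pi(K')$ lies in a single component of $\Gamma-X_x-Y_x$. By (a), $K'$ has weight at most $m$. ∎

## 5 Proofs of the Main Results

*Proof of Theorem 2.* Let $G_0$ be an $n$-vertex $K_h$-minor-free graph. For $j\ge0$, let $G_{j+1}$ be the subgraph of $G_j$ induced by a minimum $m$-separator of $G_j$. We show by induction on $j$ that
$$|V(G_j)|=O(n\,m^{1-e_{j+1}}). \tag{2}$$
This is trivial for $j=0$. Assume that it holds up to $j$.

There is a set $B_j\subseteq V(G_j)$ of size $O(n\,m^{-e_j})$ such that $G_j-B_j$ has bounded treewidth. For $j=0$, take $B_0:=V(G_0)$. For $j\ge1$, apply Lemma 14 to $G_{j-1}$ and use (2).

Now apply Lemma 13 to $G_j$ and $B_j$ with $d:=m^{(e_{j+1}-e_j)/2}\ge1$. This gives
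$$|V(G_{j+1})|=O\Big(\frac{n\,m^{-e_j}}{d}+d\,n\,m^{-e_{j+1}}\Big)=O\big(n\,m^{-(e_j+e_{j+1})/2}\big)=O(n\,m^{1-e_{j+2}}),$$
where the last step is (1). This proves (2).

Delete $V(G_k)$, and give colour $j$ to $V(G_{j-1})\setminus V(G_j)$ for each $j\in\{1,\dots,k\}$. This colouring has clustering $m$, and (2) bounds the number of deleted vertices.

To see that the bound is optimal, let $m$ be an integer and take disjoint copies of the graph $H_k$ from Proposition 6. Each copy has $O(m^{e_k})$ vertices, of which at least $b_k=m^{1+e_k-e_{k+1}}$ must be deleted. ∎

*Proof of Theorem 1.* Let $m:=n^{1/e_k}$, and apply Theorem 2 with $k-1$ colours. The deleted set has $O(n\,m^{1-e_k})=O(m)$ vertices. Giving it the last colour proves the upper bound.

For the lower bound, let $n$ be large. By Proposition 6, there is an integer $m=\Omega(n^{1/e_k})$ for which $H_k$ has at most $n$ vertices. Since $b_k>0$, this $K_{k+4}$-minor-free graph has no $k$-colouring with clustering $m$. Add isolated vertices to reach exactly $n$ vertices. ∎

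The same argument applied to Proposition 8 gives $f_{6,3}(n)=\Omega(n^{4/9})$.

*Proof of Theorem 3.* Let $G$ be an $n$-vertex $K_h$-minor-free graph, and let $m:=n^{1/(1+e_{h-3})}$. Take the partition $X,Y,Z$ from Lemma 17.

Since $|X|=O(m^{e_{h-3}})$, Theorem 1 gives an $(h-3)$-colouring of $G[X]$ with clustering $O(m)$. Each vertex of $Y$ has at most $h-4$ neighbours in $X$, so we can give it one of these $h-3$ colours that appears on none of those neighbours. Use one new colour for $Z$.

Every monochromatic component now lies within $X$, within $Y$, or within $Z$. So this $(h-2)$-colouring has clustering $O(m)$.

Finally, $1+e_2=\frac52$ and $1+e_3=\frac{13}4$. So Proposition 8 gives matching lower bounds for $h=5$ and $h=6$. ∎
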